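\documentclass[12pt]{article}
\usepackage{amssymb,amscd,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem*{johnson}{Johnson's Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\Sigma_g}
\newcommand{\Gg}{\Gamma_g}
\newcommand{\Tg}{\mathcal T_g}
\newcommand{\Kg}{\mathcal K_g}
\newcommand{\Lg}{\mathcal L^L_g}
\newcommand{\LLg}{\overline{\mathcal L^L_g}}
\newcommand{\Lc}{\mathcal L^L_{g,0}}
\newcommand{\LLc}{\overline{\mathcal L^L_{g,0}}}
\newcommand{\JJ}{\mathcal J}
\newcommand{\w}{\wedge}
\newcommand{\sub}{\subseteq}

\begin{document}
\title{\bf A short proof of Levine's theorem on the Lagrangian subgroup of
the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a Lagrangian in the first homology $H$ of a surface with one
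boundary circle. Levine proved that the group of mapping classes fixing $L$
pointwise, modulo the Dehn twists about curves with class in $L$, is
$\Lambda^3(H/L)\oplus H/L$. We give a short proof with no computation in the
fundamental group. The quotient map is obtained by applying the Johnson
homomorphism to a commutator with a mapping class acting as $-1$ on $H$. It
vanishes on the twists because every twist commutes with such a class. We also
correct two statements which accompany Levine's theorem, on closed surfaces and
on the commutator subgroup.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Sg$ be a compact oriented surface of genus $g\ge2$ with one boundary
circle, $\Gg$ its mapping class group relative to the boundary, and
$H=H_1(\Sg;\Z)$. Fix a Lagrangian $L\sub H$, that is, an isotropic direct
summand of rank $g$. The mapping classes which fix $L$ pointwise form a group
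$\LLg$. Inside it lies the group $\Lg$ generated by the Dehn twists about simple
closed curves with homology class in $L$. These groups arose in the work of
Garoufalidis and Levine~\cite{GL} on finite-type invariants of homology spheres.
The main theorem of Levine~\cite{L} extends a projection of the Johnson
homomorphism $J$ to an epimorphism $\JJ:\LLg\to\Lambda^3(H/L)\oplus H/L$ with
kernel $\Lg$.

Levine builds the two components of $\JJ$ from the action on $F=\pi_1(\Sg)$
modulo the third term $F_3$ of the lower central series. He checks that each is
a homomorphism, expands the boundary word modulo $F_4$ to see that the first
lands in $\Lambda^3(H/L)$, and evaluates both on a twist from its action on $F$.
Two other constructions have appeared since. Broaddus, Farb and
Putman~\cite[\S5.1]{BFP} develop Johnson homomorphisms relative to any subgroup
of $H$. Sakasai~\cite[\S3]{S} recovers $\JJ$, for $g\ge3$, from the
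abelianization of $\LLg$, which he computes using abelian cycles and the full
abelianization of the Torelli group.

Here all of this is replaced by the formula
\[
\JJ(f)=\tfrac12\,\rho J([f,\iota]),
\]
in which $\iota$ is a mapping class acting as $-1$ on $H$ and $\rho$ is a linear
projection. The function $f\mapsto J([f,\iota])$ is known. It is a cocycle
representing twice Morita's extension~\cite{M} of $J$, and its formal properties
are given by Corey, Ellenberg and Li~\cite[\S2.2]{CEL}, who use it to study the
Ceresa class. Our observation is that $\rho J([f,\iota])$ does not depend on
$\iota$ when $f\in\LLg$. To evaluate it on a twist we may therefore choose an
$\iota$ which commutes with that twist, and then the value is zero.

To produce elements of $\Lg$ in the Torelli group we use commutators, as Levine
does. But in place of his list of generators for $\ker\rho$ we count generators
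of a quotient, which gives surjectivity and the kernel together. This is the
viewpoint of coinvariants, also found in~\cite[Lemma~3.2]{S}. Beyond textbook
facts on curves and twists, we quote only Johnson's theorem. It is also an input
to Levine's proof, and is the bottom row of the diagram in his statement.

\section{Statement of Results}

\subsection{The group $\Lg$}

We write $u\cdot v$ for the intersection form, $f_*$ for the action of $f\in\Gg$
on $H$ and on $\Lambda^3H$, and $[f,h]=fhf^{-1}h^{-1}$. The Torelli group $\Tg$
is the kernel of the action on $H$, and $\Kg$ is generated by the twists about
separating curves. Thus $\Kg\sub\Lg$ and $\Tg\sub\LLg$. The following is proved
in~\cite{J1,J2}. For a second proof of the assertion about the kernel, valid for
all $g\ge2$, see~\cite[Theorem~A]{P}.

\begin{johnson}
The Johnson homomorphism $J:\Tg\to\Lambda^3H$ is onto, has kernel $\Kg$, and
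satisfies
\begin{equation}\label{eq.equiv}
J(ftf^{-1})=f_*J(t)\qquad(f\in\Gg,\ t\in\Tg).
\end{equation}
\end{johnson}

Let $C:\Lambda^3H\to H$ be the contraction
\[
C(u\w v\w w)=(u\cdot v)w+(v\cdot w)u+(w\cdot u)v,
\]
let $c:\Lambda^3H\to H/L$ be its reduction modulo $L$, and let
$p:\Lambda^3H\to\Lambda^3(H/L)$ be the projection. Put
\[
A=\Lambda^3(H/L)\oplus H/L,\qquad \rho=p\oplus c:\Lambda^3H\to A .
\]
Let $B_g$ be the group of symplectic automorphisms of $H$ fixing $L$ pointwise.
Call $\iota\in\Gg$ an {\em inversion} if it acts on $H$ as $-1$.

\begin{theorem}[Levine {\cite[Theorem 1]{L}}]\label{th.main}
There is a homomorphism $\JJ:\LLg\to A$ with the following properties.
\begin{enumerate}
\item[(a)] It is surjective.
\item[(b)] Its kernel is $\Lg$.
\item[(c)] The diagram
\[
\begin{CD}
1 @>>> \Lg @>>> \LLg @>\JJ>> A @>>> 1\\
@. @AAA @AAA @AA{\rho}A @.\\
1 @>>> \Kg @>>> \Tg @>J>> \Lambda^3H @>>> 1
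\end{CD}
\]
commutes and has exact rows. The first two vertical maps are inclusions, $\rho$
is onto, and the action on $H$ identifies $\LLg/\Tg$ with $B_g$.
\end{enumerate}
\end{theorem}

We shall see that $\LLg=\Lg\cdot\Tg$. Hence (b) and (c) determine $\JJ$, and our
formula gives the same homomorphism as Levine's construction. The hypothesis
$g\ge2$, tacit in~\cite{L}, is necessary: for $g=1$ the Torelli group is
generated by the boundary twist, so that $\LLg=\Lg$, whereas $A\cong\Z$.

\subsection{Closed surfaces and the lower central series}

Define $\Lc\sub\LLc$ in the same way inside the mapping class group
$\Gamma_{g,0}$ of the closed surface.

\begin{corollary}\label{cor.closed}
The map $\JJ$ induces an isomorphism
\[
\LLc/\Lc\ \cong\ \Lambda^3(H/L)\ \oplus\ \bigl((H/L)\otimes\Z/(g-1)\bigr).
\]
\end{corollary}

The finite summand, which is nonzero for $g\ge3$, is missing
from~\cite[Corollary~1]{L}.

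Following~\cite{L}, let $K_m\sub\Lambda^3H$ be spanned by the products
$u\w v\w w$ with at least $m$ factors in $L$, so that $K_m=0$ for $m\ge4$. Let
$(\Lg)_m$ be the $m$-th term of the lower central series. Since $B_g$ is
abelian, $(\Lg)_2\sub\Tg$.

\begin{theorem}\label{th.lcs}
We have $J((\Lg)_2)=K_2\cap\ker C$, and $J((\Lg)_m)=K_m$ for $m\ge3$. Moreover
$\Lg\cap\Tg=\Kg\cdot[\Lg,\Tg]$.
\end{theorem}

This agrees with~\cite[Theorem~2]{L} except for $m=2$, where the image is stated
there to be all of $K_2$. The element $x_2\w x_1\w y_1$, in the basis chosen
below, lies in $K_2$ but not in $\ker C$.

\section{Proof of Theorem~\ref{th.main}}

Fix a symplectic basis $\{x_i,y_i\}$ of $H$, with $x_i\cdot y_j=\delta_{ij}$,
such that the $x_i$ span $L$. We use these standard facts~\cite{FM}. Every
primitive class in $H$ is represented by a simple closed curve. The twist
$T_\gamma$ about a curve of class $x$ acts by $u\mapsto u+(x\cdot u)x$, for a
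suitable sign convention. Finally $fT_\gamma f^{-1}=T_{f(\gamma)}$, so $\Lg$ is
normal in $\LLg$.

The first lemma goes back to~\cite{GL}.

\begin{lemma}\label{lem.prod}
$B_g$ acts trivially on $H/L$, and $\Lg\to B_g$ is onto. Hence
$\LLg=\Lg\cdot\Tg$.
\end{lemma}

\begin{proof}
The intersection form identifies $H/L$ with the dual of $L$, which gives the
first assertion. So an element of $B_g$ has the form $x_i\mapsto x_i$,
$y_i\mapsto y_i+\sum_ja_{ij}x_j$, and such a map is symplectic exactly when
$(a_{ij})$ is symmetric. This identifies $B_g$ with the additive group of
symmetric integer matrices. Twists about curves of classes $x_i$ and $x_i+x_j$
$(i\ne j)$ give the matrices $E_{ii}$ and $E_{ii}+E_{ij}+E_{ji}+E_{jj}$, which
generate this group.
\end{proof}

\subsection{Construction of $\JJ$}

\begin{lemma}\label{lem.inv}
Every Dehn twist $T_\gamma$ commutes with some inversion.
\end{lemma}

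\begin{proof}
We give each handle a half turn. By the classification of surfaces there are $g$
disjoint one-holed tori in $\Sg$, the $i$-th containing curves
$\alpha_i,\beta_i$ which cross once, such that $\gamma=\alpha_1$ if $\gamma$ is
nonseparating, and $\gamma$ misses all the tori if it is separating. Put
$\Delta_i=T_{\alpha_i}T_{\beta_i}T_{\alpha_i}$. This acts as a quarter turn on
the homology of the $i$-th torus, and trivially on that of the others. So
$\iota=\Delta_1^2\cdots\Delta_g^2$ is an inversion. By the braid relation,
conjugation by $\Delta_1$ interchanges $T_{\alpha_1}$ and $T_{\beta_1}$, so
$\Delta_1^2$ commutes with $T_{\alpha_1}$. Since maps with disjoint supports
commute, $\iota$ commutes with $T_\gamma$ in both cases.
\end{proof}

Put $\phi=\rho J:\Tg\to A$. If $f\in\LLg$, then $f_*$ commutes with $C$ and is
trivial on $H/L$, so $\rho f_*=\rho$. By~\eqref{eq.equiv},
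\begin{equation}\label{eq.inv}
\phi(ftf^{-1})=\phi(t),\quad\text{that is,}\quad\phi([f,t])=0
\qquad(f\in\LLg,\ t\in\Tg).
\end{equation}
Let $\iota$ be an inversion. Since $-1$ is central, $[f,\iota]\in\Tg$ for every
$f$, and we can define
\[
D:\LLg\to A,\qquad D(f)=\phi([f,\iota]).
\]

\begin{lemma}\label{lem.D}
$D$ is a homomorphism which does not depend on $\iota$. It equals $2\phi$ on
$\Tg$ and vanishes on $\Lg$.
\end{lemma}

\begin{proof}
Every inversion has the form $t\iota$ with $t\in\Tg$. So the first sentence
follows by applying~\eqref{eq.inv} to the identities
\begin{equation}\label{eq.comm}
[fh,\iota]=\bigl(f[h,\iota]f^{-1}\bigr)\,[f,\iota],\qquad
[f,t\iota]=[f,t]\,\bigl(t[f,\iota]t^{-1}\bigr).
\end{equation}
As $\iota$ acts on $\Lambda^3H$ by $(-1)^3$, for $t\in\Tg$ we have
\begin{equation}\label{eq.two}
J([t,\iota])=J(t)-\iota_*J(t)=2J(t).
\end{equation}
Finally, for a generator $T_\gamma$ of $\Lg$ we may compute $D(T_\gamma)$ with
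an inversion which commutes with $T_\gamma$, and we get $0$.
\end{proof}

Since $\LLg=\Lg\cdot\Tg$, all values of $D$ lie in $2A$. The group $A$ is free
abelian, so we can set
\[
\JJ=\tfrac12D .
\]
This homomorphism vanishes on $\Lg$ and equals $\rho J$ on $\Tg$.

\subsection{Proof of (a)}

Let $N=J([\Lg,\Tg])$. By~\eqref{eq.inv}, $\rho(N)=0$.

\begin{lemma}\label{lem.N}
$\rho$ induces an isomorphism $\Lambda^3H/N\to A$.
\end{lemma}

\begin{proof}
Let $x\in L$ be primitive, and let $u,v\in H$ be orthogonal to $x$. Choose a
curve $\gamma$ of class $x$, a class $y$ with $x\cdot y=1$, and $t\in\Tg$ with
$J(t)=y\w u\w v$. By~\eqref{eq.equiv},
\begin{equation}\label{eq.rel}
x\w u\w v=(y+x)\w u\w v-y\w u\w v=J([T_\gamma,t])\in N .
\end{equation}
In particular $N$ contains every basis monomial of $\Lambda^3H$ in which some
$x_i$ occurs without $y_i$. Up to sign, the remaining monomials are
$y_i\w y_j\w y_k$ $(i<j<k)$ and $x_i\w y_i\w y_k$ $(i\ne k)$. The class of the
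latter modulo $N$ depends only on $k$, because for distinct $i,j,k$
relation~\eqref{eq.rel} gives
\[
0\equiv(x_i+x_j)\w(y_i-y_j)\w y_k\equiv x_i\w y_i\w y_k-x_j\w y_j\w y_k
\pmod N .
\]
Call this class $z_k$; it is defined for every $k$ since $g\ge2$. Then
$\Lambda^3H/N$ is generated by the $y_i\w y_j\w y_k$ and the $z_k$. Their images
under $\rho$ are $(y_i\w y_j\w y_k,0)$ and $(0,y_k)$, which form a basis of $A$.
\end{proof}

So $\rho$ is onto. As $J$ is onto, $\JJ$ is already surjective on $\Tg$. \qed

\subsection{Proof of (b) and (c)}

By Lemma~\ref{lem.N} and Johnson's theorem,
\begin{equation}\label{eq.ker}
\Tg\cap\ker\JJ=J^{-1}(N)=\Kg\cdot[\Lg,\Tg],
\end{equation}
and this lies in $\Lg$ because $\Lg$ is normal in $\LLg$. Since
$\Lg\sub\ker\JJ$ and $\LLg=\Lg\cdot\Tg$, we get
$\ker\JJ=\Lg\cdot(\Tg\cap\ker\JJ)=\Lg$. This is (b).

In (c), the rows are exact by (a), (b) and Johnson's theorem, and the diagram
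commutes because $\JJ=\rho J$ on $\Tg$. The remaining assertions are contained
in Lemmas~\ref{lem.N} and~\ref{lem.prod}. Theorem~\ref{th.main} is proved. \qed

\subsection{Proof of Corollary~\ref{cor.closed}}

Capping the boundary gives an epimorphism $\Gg\to\Gamma_{g,0}$. Its kernel $P$,
the disk-pushing subgroup, lies in $\Tg$ and satisfies $J(P)=\omega\w H$, where
$\omega=\sum_ix_i\w y_i$; see~\cite{J1} or~\cite[\S6.6]{FM}. The preimage of
$\LLc$ is $\LLg$. The image of $\Lg$ is $\Lc$, since any curve can be moved off
the capping disk. Therefore
\[
\LLc/\Lc\cong\LLg/(\Lg\cdot P)\cong A/\rho(\omega\w H).
\]
For $u\in H$ we have $p(\omega\w u)=0$ and
\[
C(\omega\w u)=gu+\sum_i\bigl((y_i\cdot u)x_i+(u\cdot x_i)y_i\bigr)=(g-1)u .
\]
Thus $\rho(\omega\w H)=0\oplus(g-1)(H/L)$. \qed

\medskip
It is this factor $g-1$ which is absent from part (b) of the Claim
in~\cite[\S3.4]{L}. That claim is also quoted in the proof
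of~\cite[Theorem~6.1]{S}.

\section{Proof of Theorem~\ref{th.lcs}}

The last assertion follows from~\eqref{eq.ker} and Theorem~\ref{th.main}(b). Put
\[
K=\ker\rho=J(\Lg\cap\Tg),\qquad M=K_2\cap\ker C .
\]
For $f\in\Lg$ and $t\in\Tg$ we have
\begin{equation}\label{eq.filt}
J([f,t])=(f_*-1)J(t),\qquad(f_*-1)K_m\sub K_{m+1},
\end{equation}
the second because $f_*$ fixes $L$ and changes any vector by an element of $L$.

\subsection{The case $m=2$}

Since $K\sub\ker p=K_1$ and $C(K)\sub L$, we have $(f_*-1)K\sub M$ for
$f\in\Lg$. Fix an inversion $\iota$ and put $d(f)=J([f,\iota])$. By
Lemma~\ref{lem.D}, $d(\Lg)\sub K$. By~\eqref{eq.comm}, $d(fh)=d(f)+f_*d(h)$. So
$d$ induces a homomorphism $\Lg\to\Lambda^3H/M$, which must vanish on $(\Lg)_2$.
On this subgroup $d=2J$, by~\eqref{eq.two}. Now $\Lambda^3H/M$ is torsion-free,
as it embeds in $(\Lambda^3H/K_2)\oplus H$. Hence $J((\Lg)_2)\sub M$.

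Conversely, $K_2$ is spanned by the monomials $x_k\w x_i\w x_j$ and
$x_k\w x_i\w y_j$ with distinct indices, on which $C$ vanishes, and the
monomials $x_k\w x_i\w y_i$ $(i\ne k)$, which $C$ sends to $x_k$. So $M$ is
spanned by the elements $x_k\w\eta$, where $i,j,k$ are distinct and $\eta$ is
one of
\[
x_i\w x_j,\qquad x_i\w y_j,\qquad x_i\w y_i-x_j\w y_j .
\]
In each case $y_k\w\eta\in K$, so $y_k\w\eta=J(t)$ for some $t\in\Lg\cap\Tg$. If
$\gamma$ has class $x_k$, then $[T_\gamma,t]\in(\Lg)_2$ and
$J([T_\gamma,t])=x_k\w\eta$.

\subsection{The cases $m\ge3$}

Here the argument is Levine's. Induction using~\eqref{eq.filt} gives
$J((\Lg)_m)\sub K_m$, which settles $m\ge4$. For distinct $i,j,k$ the element
$y_k\w x_i\w x_j$ lies in $M$, so it is $J(t)$ for some $t\in(\Lg)_2$. With
$\gamma$ of class $x_k$ we get $J([T_\gamma,t])=x_k\w x_i\w x_j$, and these
elements span $K_3$. \qed

\end{document}
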